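\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title{A Solovay--Kitaev exponent below the golden ratio bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approximation of unitary matrices by words in a finite set of gates that is closed under inversion and generates a dense subgroup. For every such set in $\SU(2)$, we show that accuracy $2^{-n}$ is reached by a word of length $O(n^\alpha)$ as soon as $\alpha>1.3738\ldots$. The word is found in polynomial time when the gates are computable. The previous threshold, due to Kuperberg, was $1.4404\ldots$. The same bound holds in $\SU(d)$ under a condition on a single gate, satisfied by every universal set of qubit gates that contains the Clifford gates. The proof rests on a substitution of the free group whose trace map on $\SU(2)$ vanishes to an unusually high order. This substitution also gives shorter almost laws for $\SU(2)$. Finally we give examples of gate sets for which every exponent larger than $1$ works.
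\end{abstract}

\section{Introduction}

Approximating a unitary matrix by a product of a few fixed ones is a basic task in quantum computing, and a basic question about dense subgroups of compact groups. The Solovay--Kitaev theorem \cite{Kit} states that accuracy $2^{-n}$ can be reached with $O(n^\alpha)$ factors, which can be found in polynomial time. Counting words shows that $\alpha\geq1$, and finding the best exponent is a long-standing problem (see \cite[Appendix~3]{NC}). The classical algorithms give $\alpha\approx3.97$ \cite{DN} and any $\alpha>3$ \cite{KSV}.

Kuperberg \cite{Kup} proved that one may take any
\[
\alpha>\frac{\log 2}{\log\frac{1+\sqrt5}{2}}=1.4404\ldots
\]
To our knowledge this is the best bound available for arbitrary gates, even in $\SU(2)$, and even if one only asks that the word exist. The exponent $1$ is known under arithmetic assumptions. For gates with algebraic entries, short words exist by the spectral gap theorem of Bourgain and Gamburd \cite{BG1,BG2}, see \cite{HRC}. For special sets such as Clifford+$T$ there are number-theoretic algorithms \cite{RS}.

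In this paper we lower the threshold, for every gate set in $\SU(2)$ and for a large class of gate sets in $\SU(d)$, to
\[
\alpha_*=\frac{\log\lambda}{\log\mu}=1.3738\ldots,
\qquad\text{where}\quad \lambda=2+\sqrt{10},\quad \mu=\frac{3+\sqrt{13}}2 .
\]
The golden ratio in \cite{Kup} comes from words of Elkasapy \cite{Elk}. They lie deep in the lower central series, so they vanish to high order in every Lie group. We use instead a cancellation that is special to $2\times2$ matrices. If $g$ and $h$ are small rotations, the axis of $c=[g,h]=ghg^{-1}h^{-1}$ is almost orthogonal to the axis of $g$. The axes of $gcg^{-1}$, $c$ and $g^{-1}cg$ then lie almost on a great circle, symmetrically about the middle one. The product of these three rotations therefore commutes with $c$ more closely than it would in a general group. This product is conjugate to the short word $[g^3,h]$, so the gain costs little length.

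Here is the precise setting. Fix $d\geq2$ and let $G=\SU(d)$. We write $\|\cdot\|$ for the operator norm and $|g|=\|g-1\|$. A \emph{gate set} is a finite set $S\subset G$, closed under inversion, which generates a dense subgroup $\Gamma$. We use the same symbol for a word in $S$ and for its value in $\Gamma$. Our main result holds under the following assumption.
\begin{itemize}
\item[\textbf{(H)}] Some $R\in\Gamma$ has exactly two distinct eigenvalues, and $R^2$ is not scalar.
\end{itemize}
For $d=2$ this is automatic, since $\Gamma$ contains an element whose trace is not $0$ or $\pm2$.

We call $S$ \emph{computable} if its entries can be computed to $n$ binary digits in time polynomial in $n$. Statements about running time assume that $S$ is computable, and statements about length do not. The dimension, the gate set and the exponent are fixed, and algorithms may use a finite amount of data depending on them.

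The substitution is constructed in Section~\ref{sec:construction}, where we compute its growth and its trace map. In Section~\ref{sec:steps} we use it to produce short words at any prescribed distance from the identity. Section~\ref{sec:main} contains the main results, Theorem~\ref{thm:main} on approximation and Theorem~\ref{thm:laws} on almost laws. Examples are given in Section~\ref{sec:examples}. The passage from small words to arbitrary targets is postponed to Section~\ref{sec:reduction}.

\begin{rem}[Earlier ideas]
Iterating a substitution on a pair of conjugate words, with cancellations that keep the lengths down, is the method of Elkasapy and Thom \cite{ET} and of \cite{Elk}. The reduction in Section~\ref{sec:reduction} is a version of Kuperberg's ``zigzag golf'' \cite{Kup}, and we prove it in the form that we need. The new ingredients are the substitution \eqref{eq:T} and the identity \eqref{eq:trace}.
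\end{rem}

\begin{rem}[Scope]
We do not reach the exponent $1$ in general, and we do not claim that $\alpha_*$ is optimal. We obtain no improvement for gate sets in dimension $d\geq3$ that violate (H), nor for the lower central series of a free group.
\end{rem}

\section{Construction and basic properties}\label{sec:construction}

\subsection{Construction}

For two elements $a,b$ of a group, define $T(a,b)=(a',b')$ by
\begin{equation}\label{eq:T}
a'=b^{-1}a,\qquad b'=t\,a'\,t^{-1},\qquad\text{where}\quad t=ab^{-3}a^2 .
\end{equation}
Given $(a_0,b_0)$, let $(a_k,b_k)=T^k(a_0,b_0)$.

\begin{lem}[Growth of the words]\label{lem:length}
If $a_0$ and $b_0$ are given by words of length at most $\ell$, then $a_k$ is given by a word of length at most $\ell\lambda^k$. This word can be written down in time polynomial in $\ell\lambda^k$.
\end{lem}

\begin{proof}
We keep three words $A,H,B$ such that $a=A$ and $b=HBH^{-1}$. Initially $A=a_0$, $B=b_0$ and $H$ is empty. Since
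\[
b'=(ab^{-3}a)\,(ab^{-1})\,(ab^{-3}a)^{-1},
\]
the pair $(a',b')$ is represented in the same way by
\[
A'=HB^{-1}H^{-1}A,\qquad H'=AHB^{-3}H^{-1}A,\qquad B'=AHB^{-1}H^{-1}.
\]
After $k$ iterations, $A$ and $B$ thus have length at most $x_k$ and $H$ has length at most $y_k$, where $x_0=\ell$, $y_0=0$ and
\begin{equation}\label{eq:xy}
x_{k+1}=2x_k+2y_k,\qquad y_{k+1}=5x_k+2y_k .
\end{equation}
The quantity $\frac{\sqrt{10}}2x_k+y_k$ is multiplied by $\lambda$ at each iteration. Hence $x_k\leq\ell\lambda^k$ and $y_k\leq2\ell\lambda^k$.
\end{proof}

\subsection{The trace map}

We identify $\SU(2)$ with the unit quaternions. The operator norm is then the quaternion norm, and $\tr p=2\operatorname{Re}p$. For $p,r\in\SU(2)$,
\begin{equation}\label{eq:quat}
|p|^2=2-\tr p,\qquad \|p-rpr^{-1}\|=\|pr-rp\|=2\,\|\im p\times\im r\|.
\end{equation}

\begin{prop}[Trace identity]\label{prop:trace}
Let $a,b\in\SU(2)$ have the same trace $x$, and let $v=\|a-b\|^2$. Then $a'$ and $b'$ both have trace $2-v$, and
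\begin{equation}\label{eq:trace}
\|a'-b'\|^2=x^2\,(x^2-1)^2\;v^3\,(4-x^2-v).
\end{equation}
\end{prop}

\begin{proof}
The first claim holds because $b'$ is conjugate to $a'$ and $|a'|=\|a-b\|$. After a simultaneous conjugation,
\begin{equation}\label{eq:normal}
a=e^{\varphi\qk},\qquad b=e^{\varphi(\qk\cos\psi+\qi\sin\psi)},\qquad x=2\cos\varphi,\qquad \psi\in[0,\pi].
\end{equation}
Write $a^s=e^{s\varphi\qk}$ and $r_m=a^{m/2}b^{-m}a^{m/2}$. Then
\[
a'=a^{-1/2}r_1a^{1/2},\qquad t=a^{-1/2}r_3a^{1/2}.
\]
Since $\qi$ anticommutes with $\qk$, we have $a^s\,\qi\,a^s=\qi$. Therefore
\begin{align}
r_m&=e^{m\varphi\qk}(\cos m\varphi-\qk\sin m\varphi\cos\psi)-\qi\sin m\varphi\sin\psi\notag\\
&=\cos^2m\varphi+\sin^2m\varphi\cos\psi
+\sin m\varphi\,\bigl(\qk\,(1-\cos\psi)\cos m\varphi-\qi\sin\psi\bigr).\label{eq:rm}
\end{align}
Taking $m=1$ gives
\begin{equation}\label{eq:v}
v=2\sin^2\varphi\,(1-\cos\psi),\qquad 4-x^2-v=2\sin^2\varphi\,(1+\cos\psi).
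\end{equation}
By \eqref{eq:quat} and \eqref{eq:rm},
\begin{align*}
\|a'-b'\|^2&=4\,\|\im r_1\times\im r_3\|^2\\
&=4\sin^2\varphi\,\sin^23\varphi\,(\cos\varphi-\cos3\varphi)^2(1-\cos\psi)^2\sin^2\psi .
\end{align*}
Now $\sin3\varphi=(x^2-1)\sin\varphi$ and $\cos\varphi-\cos3\varphi=2x\sin^2\varphi$. Hence
\[
\|a'-b'\|^2=16\,x^2(x^2-1)^2\sin^8\varphi\,(1-\cos\psi)^3(1+\cos\psi),
\]
which is \eqref{eq:trace} by \eqref{eq:v}.
\end{proof}

\subsection{Convergence to the identity}

Define
\[
N_0=1,\qquad N_1=2,\qquad N_{k+2}=3N_{k+1}+N_k .
\]
As $\mu^2=3\mu+1$, induction gives $N_k\geq\mu^{k-1}$ and $N_k\leq N_{k+1}\leq4N_k$. In particular
\begin{equation}\label{eq:N}
\lambda^k=\mu^{k\alpha_*}\leq\lambda N_k^{\alpha_*}.
\end{equation}

\begin{cor}[Two-sided bounds]\label{cor:bounds}
Let $a_0,b_0\in\SU(2)$ have the same trace. Put $s_k=|a_k|$, so that $s_1=\|a_0-b_0\|$, and let $\rho\geq0$.
\begin{itemize}
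\item[\textbf{(i)}] If $s_0\leq\rho$ and $s_1\leq\rho^2$, then $s_k\leq(3\rho)^{N_k}$ for all $k$.
\item[\textbf{(ii)}] If $s_0\geq\rho$, $s_1\geq\rho^2$ and $s_1\leq s_0\leq1/4$, then $s_k\geq\rho^{N_k}$ for all $k$.
\end{itemize}
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:trace} to $(a_k,b_k)$, for which $x=2-s_k^2$ and $v=s_{k+1}^2$. It gives
\begin{equation}\label{eq:s}
s_{k+2}^2=x^2(x^2-1)^2\,s_{k+1}^6\,\bigl(4s_k^2-s_k^4-s_{k+1}^2\bigr).
\end{equation}
Since $|x|\leq2$, we get $s_{k+2}\leq12s_{k+1}^3s_k$. Thus $3s_{k+2}\leq(3s_{k+1})^3(3s_k)$. Under the assumptions of (i), the bound $3s_k\leq(3\rho)^{N_k}$ holds for $k=0,1$, and hence for all $k$.

Suppose now that $s_{k+1}\leq s_k\leq1/4$. The upper bound just obtained gives $s_{k+2}\leq s_{k+1}$, so this assumption propagates. It also implies $x\geq31/16$ and $4s_k^2-s_k^4-s_{k+1}^2\geq s_k^2$. Then \eqref{eq:s} gives $s_{k+2}\geq s_{k+1}^3s_k$, and (ii) follows by induction.
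\end{proof}

\section{Small words at every scale}\label{sec:steps}

In this section we assume (H). We write
\[
R=\zeta\bigl(e^{i\varphi}P+e^{-i\varphi}(1-P)\bigr),
\]
where $|\zeta|=1$ and $P\neq0,1$ is an orthogonal projection. Since $R^2$ is not scalar, $\sin2\varphi\neq0$.

\subsection{Reduction to dimension two}

We use Jordan's lemma on two projections (see \cite{Hal}). If $P$ and $Q$ are orthogonal projections of $\mathbb C^d$, then $\mathbb C^d$ is an orthogonal sum of subspaces invariant under both. Each summand is either a line, or a plane on which $P$ and $Q$ both have rank one.

Given $h\in G$, let $\tilde R=hRh^{-1}$ and $\rho(h)=\|R-\tilde R\|$. We start the substitution from
\begin{equation}\label{eq:seed}
a_0=\tilde R^{-1}R,\qquad b_0=ua_0u^{-1},\qquad\text{where}\quad u=Ra_0R^{-1}.
\end{equation}

\begin{lem}[Size of the iterates]\label{lem:size}
There is $K\geq1$, depending only on $R$, such that if $\rho=\rho(h)\leq1/K$, then for all $k$,
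\[
(\rho/K)^{N_k}\leq|a_k|\leq(K\rho)^{N_k}.
\]
\end{lem}

\begin{proof}
Apply Jordan's lemma to $P$ and $Q=hPh^{-1}$. Every summand is invariant under $R$ and $\tilde R$, and hence under all the $a_k$. Since $\rho=2|\sin\varphi|\,\|P-Q\|$, we have $\|P-Q\|<1$ when $\rho$ is small. On each line, $P$ and $Q$ then agree, and all the $a_k$ are trivial.

Consider one of the planes, and let $r\leq\rho$ be the norm of $R-\tilde R$ on it. There $\zeta^{-1}R$ and $\zeta^{-1}\tilde R$ can be put in the form \eqref{eq:normal}, with $r=2|\sin\varphi|\sin(\psi/2)$. The scalar $\zeta$ cancels in \eqref{eq:seed}, so $a_0$ and $b_0$ restrict to conjugate elements of $\SU(2)$. In the notation of Corollary~\ref{cor:bounds}, $s_0=r$.

By \eqref{eq:rm} with $m=1$, the component of $\im a_0$ along $\qk$ is $O(r^2)$, and its component orthogonal to $\qk$ has length $r+O(r^3)$. Conjugation by $R$ is the rotation through $2\varphi$ about $\qk$. So by \eqref{eq:quat},
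\[
s_1=2\,\|\im a_0\times\im u\|=2|\sin2\varphi|\,r^2+O(r^3).
\]
The implicit constants depend only on $\varphi$. Since $\sin2\varphi\neq0$, Corollary~\ref{cor:bounds} gives $(r/K)^{N_k}\leq s_k\leq(Kr)^{N_k}$ for a suitable $K$ and all $r\leq1/K$. Finally, $|a_k|$ and $\rho$ are the maxima of $s_k$ and $r$ over the planes.
\end{proof}

\subsection{Steps}

\begin{defi}[Steps]
A gate set has \emph{steps of exponent $\alpha_0$} if for every $\beta\in(0,1)$ there is $C$ with the following property. For every integer $n\geq C$, one can write down, in time polynomial in $n$, a word $\sigma_n$ of length at most $Cn^{\alpha_0}$ such that
\[
2^{-n}\leq|\sigma_n|\leq2^{-(1-\beta)n}.
\]
\end{defi}

\begin{prop}[Existence of steps]\label{prop:steps}
A gate set satisfying (H) has steps of exponent $\alpha_*$.
\end{prop}

\begin{proof}
The function $h\mapsto\rho(h)$ is continuous on the connected group $G$. It vanishes at the identity but not everywhere, since $R$ is not central. By density, for every large integer $m$ there is $h_m\in\Gamma$ with $2^{-m-1}<\rho(h_m)<2^{-m}$. Let $a_k^{(m)}$ be the sequence obtained from $h_m$ by \eqref{eq:seed}. By Lemma~\ref{lem:size}, there is a positive integer $c$ such that, for all large $m$ and all $k$,
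\begin{equation}\label{eq:window}
2^{-(m+c)N_k}\leq\bigl|a_k^{(m)}\bigr|\leq2^{-(m-c)N_k}.
\end{equation}
Choose an integer $m_0\geq c$ such that \eqref{eq:window} holds for $m\geq m_0$ and $(2c+1)/(2m_0)\leq\beta$. Fix words for $R$ and for the finitely many $h_m$ with $m_0\leq m\leq8m_0$.

Given $n\geq2m_0$, let $k$ be such that $N_k\leq n/(2m_0)<N_{k+1}$, and let $m=\lfloor n/N_k\rfloor-c$. Since $N_{k+1}\leq4N_k$, we have $m_0\leq m\leq8m_0$. Moreover,
\[
(m+c)N_k\leq n,\qquad (m-c)N_k\geq n-(2c+1)N_k\geq(1-\beta)n .
\]
Thus $\sigma_n=a_k^{(m)}$ has the required size. By Lemma~\ref{lem:length} and \eqref{eq:N}, it has length $O(\lambda^k)=O(n^{\alpha_*})$ and is written down in polynomial time.
\end{proof}

\section{Approximation and almost laws}\label{sec:main}

\subsection{Approximation of arbitrary targets}

The exponent of the steps controls that of the whole approximation problem. The following statement is proved in Section~\ref{sec:reduction}.

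\begin{prop}[From steps to targets]\label{prop:golf}
Suppose that $S$ has steps of exponent $\alpha_0\geq1$, and let $\alpha>\alpha_0$. There is $C$ such that, for all $g\in G$ and $n\geq1$, some word $w$ of length at most $Cn^\alpha$ satisfies $\|w-g\|\leq2^{-n}$. If $S$ is computable, such a word is found in time polynomial in $n$ from $O(n)$ binary digits of the entries of $g$.
\end{prop}

Combining Propositions~\ref{prop:steps} and~\ref{prop:golf} gives our main result.

\begin{thm}[Solovay--Kitaev theorem with exponent $\alpha_*$]\label{thm:main}
Let $S$ be any gate set in $\SU(2)$, or a gate set in $\SU(d)$ satisfying (H). Let
\[
\alpha>\alpha_*=\frac{\log(2+\sqrt{10})}{\log\bigl((3+\sqrt{13})/2\bigr)}=1.3738\ldots
\]
There is $C$ such that, for every $n\geq1$, every element of the group lies within $2^{-n}$ of a word in $S$ of length at most $Cn^\alpha$. If $S$ is computable, such a word is found in time polynomial in $n$.
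\end{thm}

\subsection{Almost laws}

Let $F_2$ be the free group on two letters. Thom \cite{Tho} proved that for every $\varepsilon>0$ there is a nontrivial $w\in F_2$ with $|w(g,h)|\leq\varepsilon$ for all $g,h\in\SU(2)$. Elkasapy \cite{Elk}, improving on \cite{ET}, obtained words of length $n$ with $\varepsilon=\exp(-cn^{0.6942\ldots})$. We raise this exponent to $1/\alpha_*=0.7279\ldots$.

\begin{thm}[Almost laws for $\SU(2)$]\label{thm:laws}
There is $c>0$ such that, for all large $n$, some nontrivial $w\in F_2$ of length at most $n$ satisfies
\[
\sup_{g,h\in\SU(2)}|w(g,h)|\leq\exp\bigl(-c\,n^{1/\alpha_*}\bigr).
\]
\end{thm}

\begin{proof}
Let $a_0\in F_2$ be given by Thom's theorem for $\varepsilon=1/32$. Let $b_0=za_0z^{-1}$, where $z$ is a letter that does not commute with $a_0$. Centralisers of nontrivial elements of a free group are malnormal, so $a_0$ and $b_0$ do not commute. They therefore freely generate a subgroup of $F_2$.

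As a word in two free letters $a_0,b_0$, the element $a_k$ is nontrivial. Indeed, by Corollary~\ref{cor:bounds}(ii) it takes a nontrivial value on any conjugate pair in $\SU(2)$ with $0<s_1\leq s_0\leq1/4$. Hence $a_k\neq1$ in $F_2$.

For any $g,h\in\SU(2)$, the values of $a_0$ and $b_0$ are conjugate, with $s_0\leq1/32$ and $s_1\leq1/16$. Corollary~\ref{cor:bounds}(i) with $\rho=1/4$ gives $|a_k(g,h)|\leq(3/4)^{N_k}$. Let $\ell$ bound the lengths of $a_0$ and $b_0$, and take the largest $k$ with $\ell\lambda^k\leq n$. Then $w=a_k$ has length at most $n$ by Lemma~\ref{lem:length}, and $N_k\geq(n/\ell\lambda^2)^{1/\alpha_*}$ by \eqref{eq:N}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The first words}

Start from $a_0=g$ and $b_0=hgh^{-1}$, where $g,h\in\SU(2)$ are at distance $O(\varepsilon)$ from the identity. Then $s_0=O(\varepsilon)$ and $s_1=O(\varepsilon^2)$, so $|a_k|=O(\varepsilon^{N_k})$. Here \eqref{eq:xy} applies with $x_0=y_0=1$, and gives the following values.
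\[
\begin{array}{c|cccccc}
k&0&1&2&3&4&5\\\hline
\text{length at most}&1&4&22&112&580&2992\\
N_k&1&2&7&23&76&251
\end{array}
\]
The word $a_2$ is, up to conjugation and inversion, the commutator of $[g^3,h]$ and $g[g,h]g^{-1}$ described in the introduction.

\subsection{Registers of qubits}

Let $d=2^q$, and normalise gates by a phase so that they have determinant one. A gate $U\otimes1$ that acts on a single qubit satisfies (H) unless $U^2$ is scalar. So Theorem~\ref{thm:main} applies to every universal set, closed under inversion, that contains one such gate. The Clifford gate $\mathrm{diag}(1,i)$ is an example. In particular the theorem covers every universal extension of the Clifford gates, with no arithmetic condition on the additional gates.

\subsection{A gate of order six}

One special eigenvalue ratio is enough to bring the exponent arbitrarily close to $1$.

\begin{prop}
Suppose that some $R\in\Gamma$ has exactly two distinct eigenvalues, with ratio $\omega=e^{i\pi/3}$. Then the conclusion of Theorem~\ref{thm:main} holds for every $\alpha>1$.
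\end{prop}

\begin{proof}
We use Grover's fixed-point recursion \cite{Gro}; Reichardt \cite{Rei} used a related recursion for braids. Up to a phase, which does not affect the norms below, $R=1+(\omega-1)P$. Let $U_0=h$ and
\[
U_{k+1}=U_kRU_k^{-1}RU_k,\qquad A_k=PU_kP,\qquad B_k=(1-P)U_kP .
\]
Since $(\omega-1)^2=-\omega$ and $A_k^*A_k+B_k^*B_k=P$, expanding the product gives
\[
B_{k+1}=\omega B_k+(\omega-1)^2B_kA_k^*A_k=\omega B_kB_k^*B_k .
\]
Hence $\|B_k\|=\|B_0\|^{3^k}$. The two off-diagonal blocks of the unitary matrix $U_k$ have the same norm, and $|\omega-1|=1$. Therefore
\[
|[U_k,R]|=\|U_kP-PU_k\|=\|B_k\|=\rho(h)^{3^k}.
\]
The word $[U_k,R]$ has length $O(3^k)$. The proof of Proposition~\ref{prop:steps}, with $3^k$ in place of $N_k$, now gives steps of exponent $1$. We conclude by Proposition~\ref{prop:golf}.
\end{proof}

\section{From steps to targets: proof of the reduction}\label{sec:reduction}

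This section proves Proposition~\ref{prop:golf}. An approximation is improved by multiplying it by a bounded number of conjugates of a step. The conjugating elements are needed only to low accuracy, so they contribute little to the length. Let $\fg=\mathfrak{su}(d)$ and $D=\dim\fg$.

\subsection{The linearised problem}

\begin{lem}[Sums of conjugates]\label{lem:linear}
There is $c_0>0$ such that, if $Y,Z\in\fg$ satisfy $\|Y\|=1$ and $\|Z\|\leq c_0$, and if $k\geq1$, there are $u_1,v_1,\dots,u_D,v_D\in G$ with
\[
\Bigl\|\sum_{j=1}^D\bigl(u_jYu_j^{-1}-v_jYv_j^{-1}\bigr)-Z\Bigr\|\leq2^{-k}.
\]
If $S$ is computable, they are found in time polynomial in $k$ from $k+O(1)$ digits of $Y$ and $Z$. They can then be evaluated to $O(k)$ digits in polynomial time.
\end{lem}

\begin{proof}
Fix $Y\neq0$. The Lie brackets $[X,vYv^{-1}]$, with $X\in\fg$ and $v\in G$, span a nonzero subspace of $\fg$ that is invariant under conjugation. Since $\fg$ is simple, this subspace is $\fg$. So there is a list $(X_j,v_j)_{j\leq D}$ such that the brackets $[X_j,v_jYv_j^{-1}]$ form a basis.

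This is an open condition on the list and on $Y$. We may therefore take the $X_j$ with entries in $\mathbb Q(i)$ and the $v_j$ in $\Gamma$. By compactness of the unit sphere, there are finitely many such lists and a number $\delta>0$ such that, for every unit $Y$, one of the lists gives a basis whose determinant is at least $2\delta$ in absolute value. A computation at fixed precision selects a list for which it is at least $\delta$.

For this list and $\tau\in\mathbb R^D$, put $u_j=e^{\tau_jX_j}v_j$ and
\[
\Psi(\tau)=\sum_{j=1}^D\bigl(u_jYu_j^{-1}-v_jYv_j^{-1}\bigr).
\]
Then $\Psi(0)=0$. The inverse of $J=\Psi'(0)$ and the second derivatives of $\Psi$ are bounded uniformly in $Y$. Hence there are $r,c_0>0$ such that, when $\|Z\|\leq c_0$, the map
\[
\tau\longmapsto\tau+J^{-1}\bigl(Z-\Psi(\tau)\bigr)
\]
is $\frac12$-Lipschitz on the ball of radius $r$ and sends it into the ball of radius $3r/4$. Its fixed point solves $\Psi(\tau)=Z$. Performing $k+O(1)$ iterations with $k+O(1)$ digits gives a dyadic vector $\tau$ with $\|\Psi(\tau)-Z\|\leq2^{-k}$.
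\end{proof}

\subsection{The recursion}

Since $\alpha>1$, we can fix $\beta\in(0,1/5)$ such that
\[
\eta=1-(1-\beta)^\alpha-4D(3\beta)^\alpha>0 .
\]
Let $(\sigma_n)$ be steps for this $\beta$, and fix an integer $c_1\geq1$ with $2^{1-c_1}\leq c_0$. We define words $W(g,n)$ with $\|W(g,n)-g\|\leq2^{-n}$ by induction on $n$. The integer $n_0$ below is large, and depends only on $S$, $\alpha$ and $\beta$.

For $n\leq n_0$, choose $W(g,n)$ in a fixed finite $2^{-n_0-1}$-dense subset of $\Gamma$. For $n>n_0$, put
\[
m=\lceil(1-\beta)n\rceil,\qquad k=\lceil3\beta n\rceil,
\]
which are both smaller than $n$. Let $w=W(g,m)$, $e=gw^{-1}$ and $\sigma=\sigma_{m-c_1}$. Then $|e|\leq2^{-m}$, and
\begin{equation}\label{eq:sigma}
2^{c_1}|e|\leq|\sigma|,\qquad 2^{-n}\leq|\sigma|\leq2^{c_1}\,2^{-(1-2\beta)n}.
\end{equation}
The principal logarithms $Y_0=\log\sigma$ and $Z_0=\log e$ belong to $\fg$. They satisfy $|\sigma|\leq\|Y_0\|\leq2|\sigma|$ and $\|Z_0\|\leq2|e|\leq c_0\|Y_0\|$. Apply Lemma~\ref{lem:linear} to $Y=Y_0/\|Y_0\|$ and $Z=Z_0/\|Y_0\|$. With $\tilde u_j=W(u_j,k)$ and $\tilde v_j=W(v_j,k)$, set
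\[
\Pi=\prod_{j=1}^D\bigl(\tilde u_j\sigma\tilde u_j^{-1}\bigr)\bigl(\tilde v_j\sigma^{-1}\tilde v_j^{-1}\bigr),
\qquad W(g,n)=\Pi\,w .
\]

\subsection{Accuracy, length and running time}

The implicit constants in this subsection do not depend on $g$, $n$ or $n_0$.

\paragraph{Accuracy.}
We have
\[
\tilde u_j\sigma\tilde u_j^{-1}=1+u_jY_0u_j^{-1}+O\bigl(2^{-k}|\sigma|+|\sigma|^2\bigr),
\]
and similarly for the other factors. By the choice of the $u_j$ and $v_j$, it follows that $\Pi=1+Z_0+O(2^{-k}|\sigma|+|\sigma|^2)$. Also $e=1+Z_0+O(|\sigma|^2)$. Using \eqref{eq:sigma} and $\beta<1/5$,
\[
\|W(g,n)-g\|=\|\Pi-e\|=O\bigl(2^{-(1+\beta)n}+2^{-(2-4\beta)n}\bigr)=O\bigl(2^{-(1+\beta)n}\bigr).
\]
This is at most $2^{-n}$ when $n_0$ is large.

\paragraph{Length.}
Let $L(n)$ be the maximal length of $W(g,n)$ over all $g$. For $n>n_0$, and some constant $C_1$,
\[
L(n)\leq L(m)+4D\,L(k)+C_1n^{\alpha_0}.
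\]
If $n_0$ is large, then
\begin{equation}\label{eq:contract}
m^\alpha+4Dk^\alpha\leq(1-\eta/2)\,n^\alpha .
\end{equation}
Induction gives $L(n)\leq Cn^\alpha$, for any $C\geq2C_1/\eta$ such that this bound holds for $n\leq n_0$.

\paragraph{Running time.}
Since $|\sigma|\geq2^{-n}$ and $k\leq n$, knowing $g$, $w$ and $\sigma$ to $2n+O(1)$ digits determines $Y$ and $Z$ to the precision required by Lemma~\ref{lem:linear}. The words $w$ and $\sigma$ have polynomial length, so they are evaluated to this precision in polynomial time. The running time $\Theta(n)$ therefore satisfies
\[
\Theta(n)\leq\Theta(m)+2D\,\Theta(k)+C_2n^A
\]
for some constants $C_2$ and $A\geq\alpha$. As $m,k\leq n$, inequality \eqref{eq:contract} remains true with $A$ in place of $\alpha$. The same induction gives $\Theta(n)=O(n^A)$. This completes the proof of Proposition~\ref{prop:golf}, and hence of Theorem~\ref{thm:main}.

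\end{document}
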